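\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\L{\mathcal L}
\def\P{\mathcal P}
\def\O{\mathcal O}
\def\f{\mathbf f}
\def\one{\mathbf 1}
\begin{document}

\begin{center}
{\LARGE\bf Center conditions: A first order proof of the rigidity of
logarithmic equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Movasati's theorem that the logarithmic differential
equations of any given type fill an irreducible component of the space of
plane polynomial equations with a center. Only the first Melnikov function is
used. Its vanishing passes from one center to all the others, because any two
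centers can be merged in a cusp. An eigenvector argument in a finite
dimensional space of logarithmic forms then identifies the deformation.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Write $\P_k$ for the polynomials of degree at most $k$ on $\C^2$, and
$\Omega_d$ for the space of 1-forms $\omega=P\,dy-Q\,dx$ with $P,Q\in\P_d$.
The forms of degree exactly $d$ with coprime coefficients make up a Zariski
open set $\F(d)$. All our subsets of $\Omega_d$ are cones, so we do not
projectivize. A point $p$ is a \emph{center} of $\omega$ if $\omega=g\,dG$
near $p$, where $g(p)\neq0$ and $G$ has a nondegenerate critical point at
$p$. The closure $\M(d)$ in $\F(d)$ of the set of forms with a center is an
algebraic set (see \cite{mov0}). The problem of center conditions asks for
its irreducible components.

Given positive integers with $d_1+\cdots+d_s=d+1$, put
\[
\tau:\C^s\times\P_{d_1}\times\cdots\times\P_{d_s}\to\Omega_d,\qquad
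\tau(\lambda,f_1,\ldots,f_s)=f_1\cdots f_s\sum_{i=1}^s\lambda_i\frac{df_i}{f_i}.
\]
The values of $\tau$ in $\F(d)$ with $\lambda_i\ne0$ and $\deg f_i=d_i$ form
the irreducible set $\L=\L(d_1,\ldots,d_s)$ of logarithmic equations. Our
purpose is a simple proof of the following theorem of Movasati \cite{mov}.

\begin{theo}\label{main}
For $d\geq2$, the closure $\overline{\L(d_1,\ldots,d_s)}$ in $\F(d)$ is an
irreducible component of $\M(d)$.
\end{theo}

The assumption $d\ge2$ is implicit in \cite{mov} and explicit in \cite{mov1}.
For $d=1$ one has trivially $\L(2)=\M(1)$, while a general member of
$\L(1,1)$ has no center.

The case $s=1$ is due to Ilyashenko \cite{ily}. He shows that the monodromy
of one vanishing cycle of a generic polynomial generates the homology of the
fiber, so that a perturbation with zero first Melnikov function is relatively
exact. For $s>1$ the first integral is multivalued. Movasati avoids it by
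working at a product of lines, a singular point of $\M(d)$. This requires the
Gusein-Zade/A'Campo theorem, the Brieskorn module, a classification of
relatively exact forms, higher Melnikov functions and tangent cones. In
\cite[Problem 2]{mov1} he asks whether the first Melnikov function alone
determines the tangent space. Gavrilov and Movasati \cite{gm} give such a
first order proof when all $d_i=1$. They take pairwise coprime integers
$\lambda_i$ and develop the Picard-Lefschetz theory of
$\prod f_i^{\lambda_i}$.

Our proof is of first order, covers all $(d_1,\ldots,d_s)$, and makes no use
of the global topology of the leaves. In \S\ref{forms} we show by algebra
that a perturbation whose periods vanish at \emph{all} centers is tangent to
$\L$. Irrational exponents are a help here. In \S\ref{mono} we show that
generically the vanishing at \emph{one} center is enough. The only topology
needed is the Picard-Lefschetz formula for $v^2+u^3$. In \S\ref{melnikov} we
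recall how periods bound the dimension of $\M(d)$, and \S\ref{proof}
concludes.

\medskip
{\bf Sources:} The overall plan is Ilyashenko's. The operator $\nabla$ of
\S\ref{forms} is a finite dimensional version of the Gauss-Manin connection
used in \cite{mov}. Lemma \ref{pole} is the usual reduction of poles in a
logarithmic de Rham complex \cite{del,ev}. Critical points are treated as
zeros of a section of the logarithmic cotangent bundle as in \cite{chks}.
Section \ref{mono} adapts the method ``double transitivity plus one
transposition'' of Harris \cite{har}. Decompositions of the shape found in
Lemma \ref{eigen} are obtained in \cite{ls} under Diophantine and topological
hypotheses. We also recall that C.~Christopher and P.~Marde\v si\'c have
studied the first order problem under the name ``Darboux relative
exactness''; we have not been able to compare that work with ours.

\section{Logarithmic forms and their periods}\label{forms}

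We fix distinct positive real numbers $\lambda_1,\ldots,\lambda_s$, with
$\lambda_1/\lambda_2$ irrational if $s>1$. For
$\f=(f_1,\ldots,f_s)\in B:=\P_{d_1}\times\cdots\times\P_{d_s}$ put
\[
f=f_1\cdots f_s,\qquad \alpha=\sum_i\lambda_i\frac{df_i}{f_i},\qquad
Z=\{p\in\C^2\mid f(p)\neq0,\ \alpha(p)=0\}.
\]
We call $\f$ \emph{regular} if
\begin{enumerate}
\item $f_i$ defines a smooth curve $C_i\subset\PP^2$ of degree $d_i$, and
$D=C_1+\cdots+C_s+L$ has normal crossings, where $L$ is the line at infinity;
\item every point of $Z$ is a nondegenerate zero of $\alpha$.
\end{enumerate}
Almost all $\f$, in the sense of Lebesgue measure, are regular. For the second
condition this follows from Sard's theorem, because $(\f,p)\mapsto\alpha(p)$
is a submersion, as one sees by adding to $f_1$ linear functions vanishing at $p$.

Near a nondegenerate $p\in Z$ choose coordinates with $\alpha=d(u^2+v^2)$.
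Let $\delta_t$ be the vanishing cycle $(u,v)=\sqrt t\,(\cos\phi,\sin\phi)$,
$0\le\phi\le2\pi$. The period $I_\theta(t)=\int_{\delta_t}\theta$ of a
holomorphic 1-form $\theta$ is holomorphic near $t=0$. Up to sign it does not
depend on the coordinates.

\begin{defi}\rm
The form $\theta$ is \emph{null at $p$} if $I_\theta\equiv0$. We put
\[
T(\f,p)=\{\eta\in\Omega_d\mid \eta/f\text{ is null at }p\}.
\]
\end{defi}

Closed forms and multiples of $\alpha$ are null. By Stokes' formula,
$d\theta=g\,du\wedge dv$ gives $I_\theta=\pi g(p)t+O(t^2)$, and
$d\theta=\alpha\wedge\theta'$ gives $dI_\theta/dt=I_{\theta'}$. Hence
\begin{equation}\label{null}
\text{if $\theta$ is null at $p$, then $d\theta(p)=0$, and any $\theta'$ with
$d\theta=\alpha\wedge\theta'$ is null at $p$.}
\end{equation}

For the rest of this section $\f$ is regular. Put $C=\sum C_i$. For a divisor
$E=\sum e_iC_i$, $e_i\in\Z$, consider the finite dimensional spaces
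\[
A^\nu(E)=H^0\big(\PP^2,\Omega^\nu(\log D)\otimes\O(E)\big),\qquad \nu=0,1,2.
\]
For $c\in\C$ the operator $d_c=d-c\,\alpha\wedge$ maps $A^\nu(E)$ to
$A^{\nu+1}(E)$, and $d_c^2=0$. We have $A^0(C)=\P_{d+1}/f$. Also
$\Omega_d/f\subset A^1(C)$, since along $L$ the forms $dx,dy$ are logarithmic
forms times functions with a simple pole, while the elements of $\P_d/f$
vanish there. Finally, $A^1(0)$ is the span of the closed forms $df_i/f_i$.
Indeed, the residues of an element of $A^1(0)$ are constant. After
subtracting those along the $C_i$, the residue along $L$ is zero by the
residue theorem, and $\PP^2$ has no nonzero holomorphic 1-form.

\begin{lem}\label{div}
Every element of $A^2(C)$ which vanishes on $Z$ equals $\alpha\wedge\theta'$
for some $\theta'\in A^1(C)$, unique modulo $A^0(C)\alpha$.
\end{lem}
\begin{proof}
The residues $\lambda_i$ and $-\sum\lambda_id_i$ of $\alpha$ are nonzero. So
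as a section of the rank two bundle $\Omega^1(\log D)$, $\alpha$ has no zero
on $D$, and its zero scheme is the reduced set $Z$. Take global sections in
the Koszul sequence
\[
0\to\O(C)\xrightarrow{\ \alpha\ }\Omega^1(\log D)(C)
\xrightarrow{\ \alpha\wedge\ }\mathcal I_Z\otimes\Omega^2(\log D)(C)\to0
\]
and use that $H^1$ of any line bundle on $\PP^2$ is zero.
\end{proof}

\begin{lem}\label{pole}
Let $\theta\in A^1(E)$ satisfy $d_c\theta\in A^2(E-C_i)$. If
$e_i+c\lambda_i\ne0$, then $\theta\in d_cA^0(E)+A^1(E-C_i)$.
\end{lem}
\begin{proof}
The residue of $\theta$ along $C_i$ is a section of $\O(E)|_{C_i}$. It lifts
to $A^0(E)$ because $H^1(\O(E-C_i))=0$. For $P\in A^0(E)$ the residue of
$d_cP$ is $-(e_i+c\lambda_i)P|_{C_i}$. Subtracting a suitable $d_cP$, we may
therefore assume that $\theta$ has zero residue. At a general point of $C_i$
take coordinates with $C_i=\{u=0\}$ and $\alpha=\lambda_i\,du/u$. Then
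\[
\theta=u^{-e_i}\Big(a\frac{du}u+b\,dv\Big),\qquad
d_c\theta=u^{-e_i}\big(ub_u-a_v-(e_i+c\lambda_i)b\big)\frac{du}u\wedge dv,
\]
with $a,b$ holomorphic and $a(0,v)=0$. The hypothesis on $d_c\theta$ now
gives $b(0,v)=0$, so $\theta\in A^1(E-C_i)$.
\end{proof}

\begin{coro}\label{closed}
Let $s>1$ and $\theta\in A^1(C)$.
\begin{enumerate}
\item If $d\theta\in A^2(0)$, then $\theta\in A^1(0)+dA^0(C)$.
\item If $d_c\theta=0$ for some $c\neq0$, then $\theta\in d_cA^0(C)$.
\end{enumerate}
\end{coro}
\begin{proof}
For the first part apply Lemma \ref{pole} with $c=0$ to $C_1,\ldots,C_s$ in
turn. For the second, choose $i\in\{1,2\}$ with $c\lambda_i\notin\Z$. This is
possible since $\lambda_1/\lambda_2$ is irrational. Apply the lemma
repeatedly with this $i$, and note that $A^1(C-kC_i)=0$ for large $k$.
\end{proof}

\begin{lem}\label{eigen}
Let $s>1$. The space $W$ of forms in $A^1(C)$ which are null at every point
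of $Z$ is equal to
\[
W_0=A^1(0)+dA^0(C)+A^0(C)\alpha .
\]
\end{lem}
\begin{proof}
Clearly $W_0\subset W$. For $\theta\in W$, (\ref{null}) and Lemma \ref{div}
give $\theta'\in W$, unique modulo $A^0(C)\alpha$, with
$d\theta=\alpha\wedge\theta'$. If $\theta=\beta+dP+Q\alpha\in W_0$, we can
take $\theta'=-dQ\in W_0$. So $\theta\mapsto\theta'$ induces an endomorphism
$\nabla$ of the finite dimensional space $W/W_0$.

If $W\ne W_0$, then $\nabla$ has an eigenvector. This means that for some
$\theta\in W\setminus W_0$,
\[
d\theta=\alpha\wedge(c\theta+\beta+dP),\qquad
c\in\C,\quad\beta\in A^1(0),\quad P\in A^0(C).
\]
If $c=0$, then $d(\theta+P\alpha)=\alpha\wedge\beta\in A^2(0)$. If $c\neq0$,
then $d_c\big(\theta+(\beta+dP)/c\big)=0$. In both cases Corollary
\ref{closed} gives $\theta\in W_0$, a contradiction.
\end{proof}

We shall use Noether's theorem \cite[p.~703]{gh} in the following form. If
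two projective plane curves $F=0$ and $G=0$ meet transversally, then every
homogeneous polynomial vanishing at their common points lies in the ideal
$(F,G)$.

\begin{theo}\label{all}
If $\f$ is regular, then $\bigcap_{p\in Z}T(\f,p)$ is contained in the image
of the differential $d\tau$ at $(\lambda,\f)$.
\end{theo}
\begin{proof}
Let $\eta$ belong to the intersection. Suppose first that $s=1$. As $f$ is
constant on the vanishing cycles, $\eta$ itself is null, so $d\eta$ vanishes
on $Z$. The curves $f_x=0$ and $f_y=0$ have degree $d$ and, by regularity,
meet transversally in $Z$ and nowhere else in $\PP^2$. The coefficient of
$d\eta$ has degree less than $d$, so it is zero by Noether's theorem. Thus
$\eta\in d\P_{d+1}$, which is the image of $d\tau$.

Now let $s>1$. The image of $d\tau$ consists of the forms
\begin{equation}\label{tangent}
f\Big[\beta+d\Big(\sum_i\lambda_i\frac{g_i}{f_i}\Big)
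+\Big(\sum_i\frac{g_i}{f_i}\Big)\alpha\Big],\qquad
\beta\in A^1(0),\quad g_i\in\P_{d_i}.
\end{equation}
By Lemma \ref{eigen}, $\eta/f=\beta+d(h/f)+(k/f)\alpha$ with
$\beta\in A^1(0)$ and $h,k\in\P_{d+1}$. The left side has no double pole
along $C_i$, so
\begin{equation}\label{cong}
h\equiv\lambda_ik\pmod{f_i}.
\end{equation}
Since the $\lambda_i$ are distinct, $k$ vanishes at all the points of
$C_i\cap C_j$, $i\ne j$. Noether's theorem for $f_i$ and $f/f_i$ gives
$g_i\in\P_{d_i}$ with $k\equiv g_if/f_i\pmod{f_i}$. Then $k-\sum g_if/f_i$ is
divisible by every $f_i$, so it is a constant multiple of $f$. We make it
zero by adding a multiple of $f_1$ to $g_1$. By (\ref{cong}),
$h-\sum\lambda_ig_if/f_i$ is likewise a constant multiple of $f$, and this
does not affect $d(h/f)$. So $\eta$ has the form (\ref{tangent}).
\end{proof}

\section{Monodromy of the centers}\label{mono}

Put $n=d+1\geq3$. Divide $\{1,\ldots,n\}$ into blocks $J_1,\ldots,J_s$ of
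sizes $d_1,\ldots,d_s$, and put $m_j=\lambda_i>0$ for $j\in J_i$.

Let $\Sigma$ be the variety of triples $(\f,p,q)$, where $\f\in B$ and
$p\neq q$ are nondegenerate points of $Z$. By the implicit function theorem
$\Sigma\to B$ is a local biholomorphism. In the next two lemmas we exclude
the type $(1,1,1)$.

\begin{lem}\label{cusp}
We have $T(\f,p)=T(\f,q)$ on a nonempty open subset of $\Sigma$.
\end{lem}
\begin{proof}
We first construct a cusp. Choose $(a_1,a_2,a_3)\neq0$ with
$\sum m_ja_j=\sum m_ja_j^2=0$, and put $a_j=0$ for $j>3$. Then
$\sum m_ja_j^3\ne0$. Otherwise, by the Vandermonde determinant, the sum of
the $m_j$ attached to each nonzero value of the $a_j$ would vanish. Put
\begin{equation}\label{lines}
f_i=\prod_{j\in J_i}(1+a_jx+b_jy).
\end{equation}
If $n\ge4$, take $b=(1,1,1,-(m_1+m_2+m_3)/m_4,0,\ldots,0)$, so that
$\sum m_jb_j=\sum m_ja_jb_j=0$ and $\sum m_jb_j^2>0$. If $n=3$, take $b=0$
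and add $y^2$ to the $f_i$ with $d_i\geq2$. In both cases the 2-jet of
$\sum\lambda_i\log f_i$ at the origin is a nonzero multiple of $y^2$, and the
coefficient of $x^3$ is nonzero. This is a singularity of type $A_2$.

By the versal deformation of $A_2$ \cite{agv}, for every nearby $\f$ we have
$\alpha=d(v^2+u^3-3\epsilon^2u)$, with $\epsilon$ small, in suitable
coordinates on a fixed neighborhood of the origin. For regular $\f$ we have
$\epsilon\ne0$. The zeros $p,q=(\pm\epsilon,0)$ then have distinct critical
values. Their vanishing cycles $\delta_p,\delta_q$ on the curve
$v^2=t-u^3+3\epsilon^2u$ have intersection number $\pm1$. By the
Picard-Lefschetz formula \cite{agv}, a turn of $t$ around the critical value
of $q$ takes $\delta_p$ to $\delta_p\pm\delta_q$. All this happens in the
neighborhood, where $\eta/f$ is holomorphic. By analytic continuation, if
$\eta/f$ is null at $p$ then it is null at $q$, and conversely. The same
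argument applies to all triples near $(\f,p,q)$.
\end{proof}

\begin{lem}\label{irr}
$\Sigma$ is irreducible, and hence connected.
\end{lem}
\begin{proof}
The connected group of affine maps and rescalings of the $f_i$ acts on
$\Sigma$. It is therefore enough to treat the triples with $p=(0,0)$,
$q=(1,0)$ and $f_i(p)=1$. For these we can write
\[
f_i=\prod_{j\in J_i}\big(1+(z_j-1)x\big)+y\,g_i,\qquad
z_j\in\C^*,\quad g_i\in\P_{d_i-1}.
\]
Put $z_0=1$ and $m_0=-(m_1+\cdots+m_n)$. The coefficient of $dx$ in $\alpha$
vanishes at $p$ and $q$ if and only if
\begin{equation}\label{S}
\sum_{j=0}^nm_jz_j=0,\qquad\sum_{j=0}^n\frac{m_j}{z_j}=0.
\end{equation}
The coefficient of $dy$ vanishes there if and only if
$\sum\lambda_ig_i(p)=\sum\lambda_ig_i(q)/f_i(q)=0$. For fixed $z$ these are
two linear conditions on the $g_i$. They are independent unless all $d_i=1$
and $z=\one:=(1,\ldots,1)$. In that case $\alpha$ depends only on $y$ and $p$
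is degenerate, so this $z$ may be discarded. Thus our triples are
parameterized by a Zariski open subset of a vector bundle over the variety
(\ref{S}), possibly with the point $\one$ removed.

It remains to show that (\ref{S}) is irreducible. It is an open part of the
hypersurface
\[
S:\quad\sum_{j=0}^n m_j\prod_{k\neq j}z_k=0
\]
in the hyperplane $\{\sum m_jz_j=0\}\cong\PP^{n-1}$ of $\PP^n$. At a singular
point of $S$ the differential of its equation is proportional to
$\sum m_jdz_j$. If no coordinate vanishes, this says that all $z_j^2$ are
equal. Then $z_j=\pm1$, and $z=\one$ because $m_1,\ldots,m_n>0$. No point of
$S$ has exactly one zero coordinate. If exactly two coordinates $z_i,z_j$
vanish, the differential is a nonzero multiple of $m_idz_j+m_jdz_i$, and the
point is smooth. So apart from $\one$, singular points have three zero
coordinates. Such points form a set of dimension $n-4$, empty if $n=3$.

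If the equation of $S$ had two nonconstant factors, their common zeros would
be a set of singular points of dimension at least $n-3$. This is impossible
for $n\geq4$. For $n=3$, $S$ would consist of a line and a conic meeting only
at $\one$. But $\one$ is an ordinary node of $S$: the quadratic part there is
proportional to $\sum_{j\ge1}m_j(z_j-1)^2$ on the plane
$\sum_{j\ge1}m_j(z_j-1)=0$, which is nondegenerate by positivity.
\end{proof}

\begin{theo}\label{one}
For almost all $\f\in B$, the space $T(\f,p)$ does not depend on $p\in Z$.
\end{theo}
\begin{proof}
For the type $(1,1,1)$ and regular $\f$, the set $Z$ has at most one point.
Indeed, $df_1,df_2,df_3$ satisfy a single linear relation, so $\alpha(p)=0$
prescribes the projective coordinates $(f_1:f_2:f_3)$ of $p$.

Consider the other types. Locally on $\Sigma$, Morse coordinates can be chosen
to depend holomorphically on the triple. So $T(\f,p)$ and $T(\f,q)$ are cut
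out by linear forms in $\eta$ which vary holomorphically, namely the Taylor
coefficients of the periods. As $\Sigma$ is connected, the dimensions of
$T(\f,p)$ and of $T(\f,p)\cap T(\f,q)$ are constant off a proper analytic
subset. By Lemma \ref{cusp} the two constants are equal. Hence
$T(\f,p)\subset T(\f,q)$ off this subset, whose projection to $B$ has measure
zero. For regular $\f$ outside the projection, the inclusion holds for every
ordered pair of points of $Z$.
\end{proof}

\section{The first Melnikov function}\label{melnikov}

The arguments of this section are classical. Let $\f$ be regular and put
$\omega_0=f\alpha=\tau(\lambda,\f)$.

\begin{lem}\label{where}
We have $\omega_0\in\F(d)$. If $\omega\in\Omega_d$ is close to $\omega_0$,
then every center of $\omega$ is close to a point of $Z$.
\end{lem}
\begin{proof}
Let $\hat\omega_0$ and $\hat f$ be the homogeneous parts of degrees $d$ and
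$d+1$. The value of $\hat\omega_0$ on $x\partial_x+y\partial_y$ is
$(\sum\lambda_id_i)\hat f$, so $\hat\omega_0$ can vanish only where $\hat f$
does. Since $\hat f$ has distinct linear factors, $\hat\omega_0$ vanishes
only at the origin. Hence $\omega_0\in\F(d)$, and the zeros of nearby forms
stay bounded. They are therefore close to the zeros of $\omega_0$, which are
the points of $Z$ and of the sets $C_i\cap C_j$. At a point of $C_i\cap C_j$,
\[
d\omega_0=(\lambda_j-\lambda_i)\frac f{f_if_j}\,df_i\wedge df_j\neq0,
\]
whereas $d\omega$ vanishes at a center of $\omega$.
\end{proof}

\begin{lem}\label{pp}
For $p\in Z$ there is a germ of submanifold $S_p\subset\Omega_d$ at
$\omega_0$, with tangent space $T(\f,p)$, which contains every $\omega$ whose
zero $p_\omega$ near $p$ is a center.
\end{lem}
\begin{proof}
Write $\alpha=dH$, $H=u^2+v^2$, and put
$(u,v)=p_\omega+r(\cos\phi,\sin\phi)$, with $r\in\C$ small and $\phi$ real.
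After division by $r$, the equation $\omega=0$ becomes
$dr/d\phi=rR(r,\phi,\omega)$. Here $R$ is holomorphic in $(r,\omega)$ and
vanishes for $\omega=\omega_0$. The solution $\gamma$ over
$0\leq\phi\leq2\pi$ with initial value $r$ ends at a value $h_\omega(r)$,
holomorphic near $(\omega_0,0)$, with $h_{\omega_0}=\mathrm{id}$.

Suppose that $p_\omega$ is a center, with Morse first integral $G$ vanishing
at $p_\omega$. The Hessian of $G$ is proportional to the linear part of
$\omega$, so on the line $\phi=0$ we have $G=\psi(r)^2$ with $\psi'(0)\ne0$.
Then $\psi\circ h_\omega=\pm\psi$. The sign is $+$ because $h_\omega'(0)$ is
close to $1$. So $h_\omega=\mathrm{id}$, and
$\Delta(\omega,r):=\int_\gamma dH$ vanishes for all $r$.

For $\omega=\omega_0+\epsilon\eta$ we have $dH=-\epsilon\eta/f$ along
$\gamma$. This gives the Poincar\'e-Pontryagin formula
\[
\Delta(\omega_0+\epsilon\eta,r)=-\epsilon\,I_{\eta/f}(r^2)+O(\epsilon^2).
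\]
Thus the Taylor coefficients of $\Delta$ in $r$ are holomorphic functions of
$\omega$ whose differentials at $\omega_0$ have common kernel $T(\f,p)$.
Choose finitely many of them whose differentials form a basis of the span of
all these differentials, and let $S_p$ be their common zero set.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first check that $\overline\L\subset\M(d)$. In (\ref{lines}) take real
vectors $(a_j,b_j)$ which span $\R^2$ and satisfy $\sum m_j(a_j,b_j)=0$. This
is possible since $n\geq3$. Then $\sum\lambda_i\log f_i$ has a critical point
with negative definite Hessian at the origin. It persists for all nearby
values of $(\lambda,\f)$ and gives a center. As $\M(d)$ is algebraic and the
domain of $\tau$ is irreducible, the inclusion follows.

Now choose a regular $\f$ for which Theorem \ref{one} holds. By Theorem
\ref{all}, $T(\f,p)$ lies in the image of $d\tau$ for each $p\in Z$. So
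\[
\dim S_p=\dim T(\f,p)\le\operatorname{rank}d\tau\le\dim\overline\L.
\]
By Lemmas \ref{where} and \ref{pp}, the germ of $\M(d)$ at
$\omega_0\in\L$ is contained in the finite union of the $S_p$. Hence an
irreducible component of $\M(d)$ containing $\overline\L$ has dimension at
most $\dim\overline\L$, and is equal to $\overline\L$.\qed

\medskip
{\bf Smoothness and persistent centers:} With $\f$ as above, $\tau$ maps a
neighborhood of $(\lambda,\f)$ into each $S_p$. Since
$\dim S_p\le\operatorname{rank}d\tau$, it is a submersion onto $S_p$. So all
the $S_p$ coincide with the germ of $\M(d)$, which is smooth with tangent
space $T(\f,p)$. At these points the answer to \cite[Problem 2]{mov1} is
therefore positive. Moreover, a holomorphic deformation of $\omega_0$ in which
one center persists has the form $\tau(\lambda_\epsilon,\f_\epsilon)$, with
$\lambda_\epsilon$ and $\f_\epsilon$ holomorphic in $\epsilon$.

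The last statement, which is the second formulation of the theorem in
\cite{mov}, holds on an open dense set of parameters. To see this, let
$(\lambda,\f)$ range over the connected Zariski open set where
$\lambda_i\neq0$, $\sum\lambda_id_i\ne0$ and $\f$ is regular. There Lemma
\ref{pp} holds with the same proof, and the sets $Z$ form a finite covering.
The condition $\dim T(\f,p)>\operatorname{rank}d\tau$ defines an analytic
subset of this covering. Its projection is analytic and misses the point
chosen above, so it is nowhere dense. Outside it, $\tau$ is again a
submersion onto each $S_p$.

\begin{thebibliography}{99}
\bibitem{agv} V.~I. Arnold, S.~M. Gusein-Zade, A.~N. Varchenko,
\emph{Singularities of differentiable maps}, Vols. I and II, Birkh\"auser,
1985 and 1988.
\bibitem{chks} F. Catanese, S. Ho\c sten, A. Khetan, B. Sturmfels, The
maximum likelihood degree, \emph{Amer. J. Math.} 128 (2006), 671--697.
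\bibitem{del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points
singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{ev} H. Esnault, E. Viehweg, Logarithmic de Rham complexes and
vanishing theorems, \emph{Invent. Math.} 86 (1986), 161--194.
\bibitem{gm} L. Gavrilov, H. Movasati, Smooth points of the space of plane
foliations with a center, \emph{Int. Math. Res. Not.},
doi:10.1093/imrn/rnac312; arXiv:2203.04019.
\bibitem{gh} P. Griffiths, J. Harris, \emph{Principles of algebraic
geometry}, Wiley, 1978.
\bibitem{har} J. Harris, Galois groups of enumerative problems, \emph{Duke
Math. J.} 46 (1979), 685--724.
\bibitem{ily} Yu.~S. Ilyashenko, The origin of limit cycles under
perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a
polynomial, \emph{Mat. Sb.} 78 (1969), 360--373.
\bibitem{ls} V. Le\'on, B. Sc\'ardua, Relative cohomology and deformations of
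logarithmic foliations on complex spaces, arXiv:2608.06302.
\bibitem{mov0} H. Movasati, Abelian integrals in holomorphic foliations,
\emph{Rev. Mat. Iberoamericana} 20 (2004), 183--204.
\bibitem{mov} H. Movasati, Center conditions: Rigidity of logarithmic
differential equations, \emph{J. Differential Equations} 197 (2004),
197--217; arXiv:math/0205068.
\bibitem{mov1} H. Movasati, Center conditions for polynomial differential
equations: discussion of some problems, arXiv:math/0512357.
\end{thebibliography}
\end{document}
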